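\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\lb}{\overline{\Lambda}}
\newcommand{\rS}{{}^{(r)}S}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{\bf Convergence of Trimmed L\'evy Processes and Random Walks in $\R^d$ under Matrix Norming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_t$ be a L\'evy process in $\R^d$, observed at small or large times, or a random walk. Centre it, norm it by arbitrary invertible matrices, and delete the $r$ longest normed jumps. We show that a full limit law can be obtained in this way if and only if $X$ is in the generalised domain of attraction of an operator-stable law. No moment, symmetry or continuity assumption is made. If the norming matrices commute, or standardise $X_t$, the trimmed and untrimmed processes converge with the same norming and centering. This solves the domain of attraction problem for this form of light trimming in every dimension; the case $d=1$ is due to Kesten for random walks and to Fan for L\'evy processes at $0$. We also show that the result is false if the jumps are ranked before they are normed. There is a planar L\'evy process which converges at $0$ after deletion of its $r$ longest jumps, but belongs to no domain of attraction of a full law.
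\end{abstract}

\section{Introduction and Main Results}

Let $(X_t)$ be either a L\'evy process in $\R^d$ with L\'evy measure $\Pi$, observed as $t\downarrow0$ or as $t\to\infty$, or a random walk $X_t=Y_1+\dots+Y_t$ in $\R^d$, observed as $t\to\infty$ through the integers. For a random walk, the jumps are the steps and $\Pi$ is the step law restricted to $\R^d_*:=\R^d\setminus\{0\}$. Limits in $t$ refer to whichever of the three regimes has been chosen.

Fix an integer $r\ge1$, nonstochastic invertible matrices $A_t$ and nonstochastic vectors $a_t$. List the normed jumps $A_t\Delta X_s$, $0<s\le t$, as $J_t^{(1)},J_t^{(2)},\dots$ in decreasing order of Euclidean length. Ties are broken at random, and a finite list is completed with zeros. Put
\begin{equation}\label{def}
S_t:=A_tX_t-a_t\qquad\text{and}\qquad \rS_t:=S_t-\sum_{i=1}^rJ_t^{(i)} .
\end{equation}
When $A_t$ is a scalar, this is the usual modulus trimming.

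A law is \emph{full} if no affine hyperplane carries it. A full infinitely divisible law $\mu$ is \emph{operator-stable} if each convolution power $\mu^s$, $s>0$, is an affine image of $\mu$. These are the possible full limits of $S_t$ (Sharpe \cite{Sharpe}). If $S_t$ converges to $\mu$ for some $A_t$ and $a_t$, then $X$ is in the \emph{generalised domain of attraction} of $\mu$; see \cite{MS} for random walks and \cite{MM18} for matrix norming of L\'evy processes at $0$.

The basic question about light trimming is whether removing a few extremes can create a limit law where there was none. For real random walks it was studied by Maller \cite{Maller82} and Mori \cite{Mori}, and Kesten \cite{Kesten} proved that it cannot: trimmed and untrimmed sums converge together. Fan \cite{Fan14,Fan15} proved the corresponding theorem for real L\'evy processes at $0$, and functional versions of the forward implication are in \cite{BIM}. In higher dimensions, Maller \cite{Maller88} obtained asymptotic normality under heavy trimming. The series representations of \cite{LWZ,HHV} describe the contribution of the largest terms when attraction to a stable or operator-stable law is assumed. We know of no converse of Kesten's type for $d\ge2$.

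The one-dimensional proofs bound the tail of the limit law between tails of ordered jumps and deduce regular variation. Matrix norming presents three obstacles to this. Different directions may grow at different rates, and may rotate with $t$. The limit may be Gaussian in some directions and heavy-tailed in others. Finally, the balls used for trimming are not preserved by the matrices which relate one time scale to another, so the trimmed limit has no scaling property of its own.

One more definition is needed. A \emph{scatter functional} $\Sc$ assigns a positive definite matrix to each law in an affine invariant, weakly open class containing the operator-stable laws. It is required to satisfy $\Sc(B\lambda+b)=B\Sc(\lambda)B^{\top}$ for invertible $B$, and to be weakly continuous at operator-stable laws. Here $B\lambda+b$ is the image of $\lambda$ under $z\mapsto Bz+b$. We say that the $A_t$ \emph{standardise} $X$ if $\Sc({\rm Law}(A_tX_t))\to I$ for some such $\Sc$.

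\begin{theorem}\label{main}
In each of the three regimes, and for all $d,r\ge1$, the following hold.
\begin{enumerate}[\rm(a)]
\item If $S_t$ converges in distribution to a full law, then so does $\rS_t$.
\item Suppose $\rS_t$ converges in distribution to a full law $G$. Then there are an operator-stable law $\mu$, invertible matrices $H_t$ and vectors $h_t$, with $H_t$, $H_t^{-1}$ and $h_t$ bounded, such that $H_tS_t+h_t$ converges in distribution to $\mu$. Moreover, $G$ is the law of a L\'evy process at time $1$, with untrimmed law $\mu$, after removal of its $r$ longest jumps.
\item If in {\rm(b)} the $A_t$ commute with each other, or standardise $X$, then $S_t$ itself converges in distribution to $\mu$.
\end{enumerate}
\end{theorem}

Thus \emph{$X$ is in the generalised domain of attraction of an operator-stable law if and only if $\rS_t$ has a full limit for some $A_t$ and $a_t$.} Part (a) is the easy direction; the substance is in (b) and (c). Part (c) covers scalar and coordinatewise norming. For $d=1$ it gives the theorems of \cite{Kesten,Fan15} for modulus trimming and nondegenerate limits.

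\begin{remark}[Standardised norming]
For independent $Z,Z'$ with law $\lambda$, let $Q=\{\theta:E(1\wedge\ip{\theta}{Z-Z'}^2)\le1/2\}$. When $Q$ is bounded, put $\Sc(\lambda)^{-1}={\rm vol}(Q)^{-1}\int_Q\theta\theta^\top\rmd\theta$. This functional is defined and continuous at every law with a density, and operator-stable laws have densities \cite{Hudson}. So scatter functionals exist. If $S_t$ converges to a full law $\mu$, the matrices $\Sc(\mu)^{-1/2}A_t$ standardise $X$. Hence every attracted process has a norming to which (c) applies. Trimming then amounts to deleting the $r$ jumps of greatest Mahalanobis length.
\end{remark}

It is natural to ask whether the jumps could be ranked by their original lengths instead. Write ${}^{(r)}\widetilde X_t$ for $X_t$ minus its $r$ longest jumps up to time $t$. For this rule the theorem of \cite{Fan15} breaks down already in the plane.

\begin{theorem}\label{counter}
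For every $r\ge1$ there is a L\'evy process $X$ in $\R^2$ such that
\[
{\rm diag}(t^{-1/2},t^{-2})\,{}^{(r)}\widetilde X_t
\]
converges in distribution to a full law as $t\downarrow0$, but there are no matrices $A_t$ and vectors $a_t$ for which $A_tX_t-a_t$ converges to a full law as $t\downarrow0$.
\end{theorem}

We do not know whether the factor $H_t$ in Theorem \ref{main}(b) can always be dropped, nor whether an example like that of Theorem \ref{counter} exists at large times.

To prove Theorem \ref{main} we study the set of all subsequential limits of $S_t$ at once. A long jump $z$ survives trimming with a probability that can be read off from $G$. Dividing $G$ by this probability, in the manner of Horvitz and Thompson \cite{HT}, recovers the far part of the L\'evy measure of every subsequential limit. The error is small uniformly over all linear changes of scale (Proposition \ref{inv}), and this forces all the limits to be of one type. Ties, which would ruin the weighting, are excluded by a countability property of ellipsoids (Lemma \ref{quad}).

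\section{Preliminary Results}

\subsection{Representations, Tightness and Scaling}

Let $\mu$ be infinitely divisible with triplet $(\gamma,\Sigma,\Lambda)$, for the truncation function $z\one_{\{|z|\le1\}}$, and put $\lb(\rho)=\Lambda\{|z|>\rho\}$. We use the standard criteria for convergence to such laws \cite[Chapter 15]{Kal}, \cite[Section 8]{Sato}. We also use Billingsley's convergence of types theorem \cite{Bill}: if $\lambda_k\to\lambda$ and $B_k\lambda_k+b_k\to\lambda'$, with $\lambda$ and $\lambda'$ full, then $(B_k,b_k)$ is relatively compact in the group of invertible affine maps, and each limit point maps $\lambda$ to $\lambda'$.

A \emph{ranking} of $\Lambda$ is a measure $\nu(\rmd z,\rmd u)$ on $\R^d_*\times(0,\infty)$ with first marginal $\Lambda$, whose restriction to $\{|z|>\rho\}$ has as second marginal Lebesgue measure on $(0,\lb(\rho))$, for every $\rho\ge0$. It satisfies
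\begin{equation}\label{rank}
\lb(|z|)\le u\le\lb(|z|-)\qquad \nu\text{-a.e.}
\end{equation}
We call $u$ the \emph{mark} of $z$; longer jumps have smaller marks. Random tie-breaking corresponds to taking $u$ uniform on the interval \eqref{rank}. If $\Lambda$ charges no sphere $\{|z|=\rho\}$, the ranking is unique.

Construct $Z$ with law $\mu$ by the L\'evy--It\^o formula from a Poisson process of intensity $\nu$. Let $T$ be $Z$ minus the $r$ jumps with the smallest marks, or minus all jumps if there are fewer than $r$. We call the law of $T$ a \emph{trimming} of $\mu$. Let $R_u$ be $Z$ minus all jumps with marks at most $u$; it is independent of those jumps. Suppose $\Lambda$ is infinite. Conditioning on the $r$th mark, and applying Mecke's formula to the $(r+1)$st point, gives for $f\ge0$
\begin{equation}\label{rep}
Ef(T)=\int_0^\infty \frac{e^{-u}u^{r-1}}{(r-1)!}\,Ef(R_u)\,\rmd u
=\int \frac{e^{-u}u^{r}}{r!}\,Ef(z+R_u)\,\nu(\rmd z,\rmd u).
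\end{equation}
These are versions of the representation in \cite{BFM}. They use only that the marks form a unit rate Poisson process.

\begin{lemma}\label{tight}
Suppose $S_t$ or $\rS_t$ converges to a full law. Then $S_t$ is asymptotically tight. If $S_{t_k}\to\mu$ in distribution, then $\mu$ is infinitely divisible, and along a subsequence $\rS_{t_k}$ converges to a trimming of $\mu$.
\end{lemma}

\begin{proof}
Mark the normed jumps according to the ranking of $tA_t\Pi$ with random tie-breaking. For a random walk the marks are independent and uniform on $(0,t)$, zero steps being ranked last.

Suppose $\rS_t$ converges to a full law. Fix $\delta>0$ and let $N$ count the marks below $\delta$. If $t\Pi\{|A_tx|>M\}\ge\delta$, the corresponding jumps are all longer than $M$. In the L\'evy case, let $R$ be $S_t$ minus these $N$ jumps, so that $R$ is independent of them. On $\{N=r\}$ we have $\rS_t=R$. On $\{N=r+1\}$ we have $\rS_t=R+\xi$ with $|\xi|>M$. Therefore
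\[
P(|\rS_t|>M/2)\ge\min\{P(N=r),P(N=r+1)\},
\]
and the right side depends only on $\delta$ and $r$. For large $M$ this is impossible in the limit. So $t\Pi\{|A_tx|>M\}<\delta$ eventually. Hence $J_t^{(1)}$, and with it $S_t$, is asymptotically tight.

For a random walk, $P(N=j)$ has a positive limit for each $j$. Given $N=r$, the variable $\rS_t+a_t$ is a sum of $t-r$ independent copies of $A_tY'$, where the law of $Y'$ is within $\delta/t$ of that of $Y_1$ in total variation. Tightness gives $\theta_0>0$ such that $|E\exp(\rmi\ip{A_t^\top\theta}{Y_1})|\to1$ uniformly in $|\theta|\le\theta_0$. The law of $Y_1$ is full, because the limit is. So the modulus of its characteristic function is not $1$ on any segment through $0$, and $\|A_t\|\to0$. The same conclusion holds, with $\delta=0$, when $S_t$ has a full limit. The summands are thus uniformly negligible. The preceding argument now applies, since changing the number of summands in $R$ by one alters it by $o_P(1)$.

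Next let $S_{t_k}\to\mu$. Then $\mu$ is infinitely divisible, and $t_kA_{t_k}\Pi\to\Lambda$ weakly on $\{|z|>\veps\}$ whenever $\Lambda\{|z|=\veps\}=0$. The marks on this set are bounded. So, along a subsequence, the rankings converge weakly on all these sets to a ranking of $\Lambda$. The marked jumps longer than $\veps$ and the remaining part of $S_{t_k}$ converge jointly to their independent counterparts for $\mu$. For random walks this is the usual Poisson approximation. The limiting marks are distinct. Hence convergence persists when we delete the (at most) $r$ jumps with the smallest marks among those longer than $\veps$. This differs from the required trimming by at most $r\veps$. Let $\veps\downarrow0$.
\end{proof}

\begin{lemma}\label{gauss}
The variable $\ip\theta T$ is normal or constant if and only if $\ip\theta z=0$ for $\Lambda$-a.e.\ $z$. In that case $\ip\theta T=\ip\theta Z$. In particular, $T$ is full if and only if $Z$ is.
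\end{lemma}

\begin{proof}
Sufficiency is clear. Otherwise, changing the sign of $\theta$ if necessary, we have $\Lambda\{\ip\theta z>\veps,\,|z|\le M\}>0$ for some $\veps,M>0$. With positive probability no jump is longer than $M$, and then $\ip\theta T\ge\ip\theta Z-rM|\theta|$. Conditionally on this event, $\ip\theta Z$ is at least $\veps$ times a nondegenerate Poisson variable plus an independent variable. So $P(\ip\theta T>x)\ge e^{-Cx\log x}$ for large $x$, which excludes normality. The last assertion follows, since a constant projection of $Z$ has no jumps.
\end{proof}

Let $\K$ be the set of subsequential limit laws of $S_t$.

\begin{lemma}\label{scale}
Suppose $S_t$ or $\rS_t$ converges to a full law. Then $\K$ is nonempty and compact, and its members are full. For each $\mu\in\K$ and $s>0$ there are an invertible $B$ and a vector $b$ with $B\mu^s+b\in\K$. The matrix $B$ is a limit of matrices $A_{t'}A_t^{-1}$.
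\end{lemma}

\begin{proof}
The first assertions follow from Lemmas \ref{tight} and \ref{gauss}. Let $S_{t_k}\to\mu$, and put $t_k'=st_k$, or its integer part for a random walk. Then $A_{t_k}X_{t_k'}$, suitably centered, converges to $\mu^s$. Along a subsequence, $S_{t_k'}$ converges to a member of $\K$. Apply convergence of types.
\end{proof}

\begin{lemma}\label{quad}
Let $\Lambda$ be a $\sigma$-finite measure on $\R^d$. As $B$ ranges over all matrices, $\Lambda\{|Bz|=1\}$ takes only countably many values.
\end{lemma}

\begin{proof}
Assume $\Lambda\ne0$. Let $z_1,z_2,\dots$ be independent, with a common law equivalent to $\Lambda$, and put $\zeta_i=z_iz_i^\top$. The condition $|Bz|=1$ says that $zz^\top$ lies in an affine subspace $\mathcal E$ of the symmetric matrices. Suppose $P(\zeta_1\in\mathcal E)>0$. Let $\mathcal E'\subset\mathcal E$ be an affine subspace of least dimension $k$ with $P(\zeta_1\in\mathcal E\setminus\mathcal E')=0$. Then $\Lambda\{|Bz|=1\}=\Lambda\{zz^\top\in\mathcal E'\}$. Also $P(\zeta_1\in\mathcal E'\setminus\mathcal E'')>0$ for each proper affine subspace $\mathcal E''$ of $\mathcal E'$. Hence $\mathcal E'$ is, with positive probability, the affine hull of $\zeta_1,\dots,\zeta_{k+1}$. For each $k$, only countably many subspaces can have this property.
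\end{proof}

\subsection{Eliminating the Gaussian Directions}\label{split}

Suppose that $\rS_t$ converges to a full law $G$. Then $G$ is a trimming of every $\mu\in\K$. By Lemma \ref{gauss}, the linear span $L$ of the support of $\Lambda$ is the same for all $\mu\in\K$. Let $\pi$ be the orthogonal projection onto $L^\perp$. Then $\pi Z=\pi T$ is a full Gaussian vector in $L^\perp$. Regressing the Gaussian part of $Z$ on $\pi Z$, we obtain a complement $L_0$ of $L$ and decompositions
\[
Z=Z_0+Z_1,\qquad T=Z_0+T_1 .
\]
Here $Z_0\in L_0$ is Gaussian and independent of $(Z_1,T_1)$, the vector $Z_1\in L$ is infinitely divisible with L\'evy measure $\Lambda$, and $T_1$ is its trimmed version.

At most one complement of $L$ splits a full random vector $\xi$ into independent components. Indeed, write two such complements as the ranges of linear right inverses $j,j'$ of $\pi$. The conditional law of $\xi-j'\pi\xi$ given $\pi\xi=y$ is the translate by $(j-j')y$ of a fixed law. It does not depend on $y$, so $j=j'$.

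Applying this to $T$ shows that $L_0$, the law of $Z_0$ and the law $G_1$ of $T_1$ depend only on $G$. Applying it to $B\mu^s+b$ shows that the matrices in Lemma \ref{scale} preserve $L_0$ as well as $L$. If $L=\{0\}$, then $\K=\{G\}$, and Theorem \ref{main}(b),(c) follow from Lemma \ref{scale}. Otherwise the laws of the vectors $Z_1$ form an admissible family in the following sense.

A compact set $\K_1$ of infinitely divisible laws on $L$ is \emph{admissible} if
\begin{enumerate}[(K1)]
\item $G_1$ is a trimming of every member;
\item for all $\mu\in\K_1$ and $s>0$, there are an invertible $B$ on $L$ and $b\in L$ with $B\mu^s+b\in\K_1$;
\item the support of the L\'evy measure of every member spans $L$.
\end{enumerate}
For each member we fix a ranking as in (K1). Below, the positive constants $c,C$, and all estimates written with $o(\cdot)$, $\sim$ or $\asymp$, are uniform over the admissible family. The drifts $\gamma$ are bounded, by compactness.

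\subsection{Inequalities for the L\'evy Measures}

For $\mu$ in an admissible family and a linear map $B$ on $L$, put
\[
V_\mu(B)={\rm tr}(B\Sigma B^\top)+\int(1\wedge|Bz|^2)\,\Lambda(\rmd z).
\]

\begin{lemma}\label{bounds}
Every member of an admissible family has $\Sigma=0$. There are $0<\alpha_1\le\alpha_2<2$ such that, for all $B$ and all $\lambda\ge1$,
\begin{equation}\label{V1}
c\lambda^{\alpha_1}V_\mu(B)\le V_\mu(\lambda B)\le C\lambda^{\alpha_2}V_\mu(B),\qquad
cV_\mu(B)\le\Lambda\{|Bz|>1\}\le V_\mu(B).
\end{equation}
Consequently $\Lambda$ is infinite, $\lb(1)\asymp1$, and
\begin{gather}
c\|B\|^{\alpha_2}\le V_\mu(B)\le C\|B\|^{\alpha_1}\quad(\|B\|\le1),\qquad V_\mu(B)\ge c\|B\|^{\alpha_1}\quad(\|B\|\ge1),\label{V2}\\
c\lambda^{\alpha_1}\le\lb(\rho)/\lb(\lambda\rho)\le C\lambda^{\alpha_2}\qquad(\rho>0,\ \lambda\ge1).\label{V3}
\end{gather}
\end{lemma}

\begin{proof}
By the convergence criteria, $V_\mu(B)$ is jointly continuous in $(\mu,B)$, and $\Lambda\{|Bz|>\veps\}$ is lower semicontinuous. By (K3), $V_\mu(B)>{\rm tr}(B\Sigma B^\top)$ for $B\ne0$. In particular $V_\mu(B)\asymp1$ for $\|B\|=1$. Take $c_0>0$ below the minimum of these values. Since $V_\mu(\lambda B)$ is nondecreasing in $\lambda$, the set $\mathcal C=\{(\mu,B):V_\mu(B)=c_0\}$ is compact.

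As $\lambda\uparrow\infty$, we have $V_\mu(B/\lambda)\downarrow0$ and $\lambda^{-2}V_\mu(\lambda B)\downarrow{\rm tr}(B\Sigma B^\top)$. By compactness there are $\lambda_0>1$ and $\kappa,\veps\in(0,1)$ such that, on $\mathcal C$,
\begin{equation}\label{V4}
V_\mu(B/\lambda_0)\le\tfrac12V_\mu(B),\qquad V_\mu(\lambda_0B)\le\kappa\lambda_0^2V_\mu(B),\qquad\Lambda\{|Bz|>\veps\}\ge\veps V_\mu(B).
\end{equation}
Now take any $(\mu,B)$ with $B\neq0$. Put $s=c_0/V_\mu(B)$ and choose $B_s,b$ by (K2). The pair $(B_s\mu^s+b,BB_s^{-1})$ lies in $\mathcal C$, and passing to this pair multiplies every term of \eqref{V4} by $s$. So \eqref{V4} holds for all $(\mu,B)$.

Iteration gives the first part of \eqref{V1}, and $\alpha_2<2$ forces $\Sigma=0$. The second part follows from $\Lambda\{|Bz|>1\}\ge\veps V_\mu(\veps B)\ge\veps^3V_\mu(B)$. The remaining assertions follow, since $\lb(\rho)\asymp V_\mu(I/\rho)$.
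\end{proof}

\section{Proof of Theorem \ref{main}: Forward Direction}\label{fwd}

Suppose $S_t$ converges to a full law $\mu$. Then $\K=\{\mu\}$, so $\mu$ is operator-stable by Lemma \ref{scale}. For each $s>0$ there is a $B_s$ with $\Lambda=sB_s\Lambda$. Therefore
\[
\Lambda\{|B_sz|=\rho\}=s^{-1}\Lambda\{|z|=\rho\},\qquad s,\rho>0 .
\]
By Lemma \ref{quad}, $\Lambda\{|z|=\rho\}=0$. Thus \emph{an operator-stable law has only one trimming}. By Lemma \ref{tight}, every sequence of times has a subsequence along which $\rS_t$ converges to this trimming, which is full by Lemma \ref{gauss}. This proves (a).\qed

\section{Proof of Theorem \ref{main}: Converse Direction}

Until the last step of this section we work on $L$ with an admissible family $\K_1$. Statements about $(z,u)$ hold $\nu$-almost everywhere. We first bound the term $R_u$ in \eqref{rep}.

\begin{lemma}\label{rest}
\begin{enumerate}[\rm(a)]
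\item If $m\ge1\vee|z|$, then $E\exp(|R_u|/2m)\le Ce^{u/2}$.
\item For each $\eta>0$, if $|z|>1$ and $\|B\|$ is small enough, then $P(|BR_u|>\eta)\le C_\eta V_\mu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The L\'evy measure of $R_u$ is $\Lambda_u=\nu(\cdot\times(u,\infty))$. It is carried by $\{|x|\le|z|\}$, and $\Lambda-\Lambda_u$ is a positive measure of mass $u$.

(a) The vector $(R_u-ER_u)/m$ has jumps of length at most $1$, and total variance at most $V_\mu(I/m)\le C$. By the L\'evy--Khintchine formula it has uniformly bounded exponential moments of any fixed order. Moreover,
\[
|ER_u|=\Big|\gamma+\int_{|x|>1}x\,\Lambda_u(\rmd x)-\int_{|x|\le1}x\,(\Lambda-\Lambda_u)(\rmd x)\Big|\le C+m\lb(1)+u .
\]

(b) Now $\Lambda_u=\Lambda$ on the unit ball. Take $\|B\|\le1$. The probability of a jump $x$ with $|Bx|>1$ is at most $V_\mu(B)$. After such jumps are removed, $BR_u$ has total variance at most $V_\mu(B)$. Its mean has length at most
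\[
|B\gamma|+\int_{|x|>1,\,|Bx|\le1}|Bx|\,\Lambda(\rmd x)\le C\|B\|+\big(\lb(1)V_\mu(B)\big)^{1/2},
\]
which tends to $0$ with $\|B\|$. Apply Chebyshev's inequality.
\end{proof}

Taking $B=I/|z|$ in (b) shows that $R_u/|z|\to0$ in probability as $|z|\to\infty$, uniformly. Define
\[
g(\rho)=\big((r+1)!\,G_1\{|z|>\rho\}\big)^{1/(r+1)},\qquad w(\rho)=g(\rho)^r/r!\,.
\]
These functions depend only on $G_1$.

\begin{lemma}\label{radial}
As $\rho\to\infty$, we have $\lb(\rho)\sim g(\rho)$. Also $g(\rho')\sim g(\rho)$ whenever $\rho'/\rho\to1$.
\end{lemma}

\begin{proof}
We first show that, for fixed $\eta\in(0,1)$,
\begin{equation}\label{sand}
(1-o(1))\,\lb((1+\eta)\rho)\le g(\rho)\le(1+o(1))\,\lb((1-\eta)\rho).
\end{equation}
Use the second formula in \eqref{rep} for $P(|T|>\rho)$. The measure $e^{-u}u^r\nu(\rmd z,\rmd u)/r!$ gives $\{|z|>x\}$ a mass which is at most $\lb(x)^{r+1}/(r+1)!$, and is asymptotic to this as $x\to\infty$. The lower bound in \eqref{sand} comes from $|z|>(1+\eta)\rho$, where $P(|z+R_u|>\rho)\to1$.

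For the upper bound it suffices to show that $|z|\le(1-\eta)\rho$ contributes $o(\lb(\rho)^{r+1})$. In this region we must have $|R_u|>\eta\rho$. By Lemma \ref{rest}(a), the part $|z|\le1$ contributes $O(e^{-\eta\rho/2})$, which is negligible by \eqref{V3}. Divide the rest into shells $2^{-j-1}\rho<|z|\le2^{-j}\rho$, $j\ge0$. The $j$th shell has mass at most $C2^{j\alpha_2(r+1)}\lb(\rho)^{r+1}$. On it $u\le\lb(1)$, and Lemma \ref{rest} gives
\[
P(|R_u|>\eta\rho)\le C_\eta\min\{\exp(-\eta2^{j-1}),\,V_\mu(I/\rho)\}.
\]
Dominated convergence in $j$ proves \eqref{sand}. In particular $g(\rho)\asymp\lb(\rho)$ for $\rho\ge1$.

Suppose the second assertion of the lemma is false. Then there are $\rho_k\to\infty$, $\eta_k\to0$ and $\delta>0$ with
\begin{equation}\label{lump}
g((1-\eta_k)\rho_k)-g((1+\eta_k)\rho_k)\ge\delta g(\rho_k).
\end{equation}
Fix $\mu\in\K_1$. By \eqref{V3}, along a subsequence the measures $\Lambda(\rho_k\,\cdot)/g(\rho_k)$ converge to a measure $\Lambda_\infty$ on $L\setminus\{0\}$, on all continuity sets bounded away from $0$. Put $\ell(x)=\Lambda_\infty\{|z|>x\}$. By \eqref{sand}, $g(\rho_kx)/g(\rho_k)\to\ell(x)$ at continuity points of $\ell$. By \eqref{lump}, $\ell$ has a jump of some size $\delta'>0$ at $1$.

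For $s>0$, (K2) provides $B_s$ such that $sB_s\Lambda$ is the L\'evy measure of a member of $\K_1$. Applying \eqref{sand} to that member gives
\[
s\Lambda_\infty\{|B_sz|>x\}=\lim_{k}\frac{s\Lambda\{|B_sz|>\rho_kx\}}{g(\rho_k)}=\ell(x)
\]
for all but countably many $x$. Hence $\Lambda_\infty\{|B_sz|=1\}=\delta'/s$ for every $s>0$, contrary to Lemma \ref{quad}. This proves the second assertion, and the first then follows from \eqref{sand}.
\end{proof}

A \emph{test function} is a bounded Lipschitz function on $L$ which vanishes near $0$. The next result is the main step. It places no restriction on the ratios of the singular values of $B$.

\begin{proposition}\label{inv}
For every test function $F$, as $\|B\|\to0$,
\[
\int\frac{F(Bz)}{w(|z|)}\,G_1(\rmd z)=\int F(Bz)\,\Lambda(\rmd z)+o(V_\mu(B)),
\]
uniformly in $\mu\in\K_1$.
\end{proposition}

\begin{proof}
Let $F$ vanish on $\{|x|\le2\veps\}$, where $\veps<1$, and write $\beta=\|B\|$. By \eqref{rep}, the left side equals
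\begin{equation}\label{lhs}
\int E\big[D\,F(Bz+BR_u)\big]\,\nu(\rmd z,\rmd u),\qquad D:=\frac{e^{-u}u^r}{r!\,w(|z+R_u|)} .
\end{equation}
The bounds below also show that the integrals converge absolutely.

\emph{The region $|z|\le\beta^{-1/2}$.} For small $\beta$ we have $|Bz|\le\veps$. So $F(Bz)=0$, and $F(Bz+BR_u)\ne0$ requires $|R_u|>\veps/\beta$. On that event $D\le Ce^{-u}u^r|R_u|^{\alpha_2r}$, because $w(\rho)\ge c(1+\rho)^{-\alpha_2r}$. By Lemma \ref{rest}(a) with $m=\beta^{-1/2}$, this region contributes at most
\[
C\beta^{-\alpha_2r/2}\exp\big(-\veps\beta^{-1/2}/4\big)\int_0^\infty e^{-u/2}u^r\,\rmd u=O(\beta^2)
\]
to \eqref{lhs}. This is $o(V_\mu(B))$, by \eqref{V2} and $\alpha_2<2$.

\emph{The region $|z|>\beta^{-1/2}$.} Here \eqref{rank} and \eqref{V3} give
\[
D\le C(1+|R_u|/|z|)^{\alpha_2r}.
\]
By Lemma \ref{rest}(a), each moment of $D$ is uniformly bounded. By \eqref{rank} and Lemma \ref{radial}, $u\sim g(|z|)\to0$ and $w(|z+R_u|)/w(|z|)\to1$ in probability. Hence $E|D-1|\to0$ uniformly over the region. Since
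\[
|F(x+y)-F(x)|\le C\one_{\{|x|>\veps\}}(1\wedge|y|)+C\one_{\{|y|>\veps\}},
\]
we obtain
\begin{multline*}
\big|E[D\,F(Bz+BR_u)]-F(Bz)\big|\\
\le C\one_{\{|Bz|>\veps\}}\Big(E|D-1|+E\big[D(1\wedge|BR_u|)\big]\Big)+CE\big[D;\,|BR_u|>\veps\big].
\end{multline*}
The expression in large parentheses tends to $0$ uniformly, by Lemma \ref{rest}(b) and the Cauchy--Schwarz inequality. Also $\Lambda\{|Bz|>\veps\}\le\veps^{-2}V_\mu(B)$. So the first term integrates to $o(V_\mu(B))$.

For the second term put $\kappa=\alpha_1/(4\alpha_2)$. By H\"older's inequality, Lemma \ref{rest}(b) and \eqref{V2},
\[
E\big[D;\,|BR_u|>\veps\big]\le CV_\mu(B)^{1-\kappa}\le C\beta^{-\alpha_1/4}V_\mu(B).
\]
The region has $\nu$-measure $\lb(\beta^{-1/2})\le C\beta^{\alpha_1/2}$. So the second term integrates to at most $C\beta^{\alpha_1/4}V_\mu(B)$.
\end{proof}

Write $\Lambda(F)=\int F\,\rmd\Lambda$. Let $\mu,\mu'\in\K_1$ have L\'evy measures $\Lambda,\Lambda'$. The left side in Proposition \ref{inv} is the same for both. Choose $F$ between $\one_{\{|x|>1\}}$ and $\one_{\{|x|>1/2\}}$, so that $\Lambda(F\circ B)\asymp V_\mu(B)$ by \eqref{V1}. This gives the first of the following relations, and the second then follows for every test function $F$: as $\|B\|\to0$,
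\begin{equation}\label{comp}
V_{\mu'}(B)\asymp V_\mu(B),\qquad \Lambda'(F\circ B)=\Lambda(F\circ B)+o(V_\mu(B)).
\end{equation}

\begin{lemma}\label{type}
For any $\mu,\mu'\in\K_1$ there is an invertible $H$ on $L$ with $\Lambda=H\Lambda'$. It lies in the closed group generated by the matrices used in {\rm(K2)}.
\end{lemma}

\begin{proof}
Apply (K2) with $1/s$ in place of $s$. We obtain $\mu_s,\mu_s'\in\K_1$ and invertible $B_s,B_s'$ with
\[
\Lambda=sB_s\Lambda_s,\qquad\Lambda'=sB_s'\Lambda_s' .
\]
Since $V_{\mu_s}(B_s)=V_\mu(I)/s$, \eqref{V2} shows that $\|B_s\|\to0$ as $s\to\infty$. Likewise $\|B_s'\|\to0$. Put $H_s=B_s(B_s')^{-1}$. By \eqref{comp},
\[
V_{\mu'}(H_s)=sV_{\mu_s'}(B_s)\asymp sV_{\mu_s}(B_s)=V_\mu(I).
\]
So $H_s$ is bounded as $s\to\infty$, by \eqref{V2}, and by symmetry so is $H_s^{-1}$. Again by \eqref{comp}, for every test function $F$,
\[
\Lambda(F)=s\Lambda_s(F\circ B_s)=s\Lambda_s'(F\circ B_s)+o(1)=\Lambda'(F\circ H_s)+o(1).
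\]
Any limit point $H$ of $H_s$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Return to $\R^d=L_0\oplus L$. All members of $\K$ have the same component on $L_0$. By Lemma \ref{bounds}, their components on $L$ have no Gaussian part. Extending $H$ by the identity on $L_0$, we see from Lemma \ref{type} that all members of $\K$ are affine images of one another. By Lemma \ref{scale} they are operator-stable. By Section \ref{fwd}, each has $G$ as its only trimming.

Fix $\mu\in\K$. The affine maps which carry some member of $\K$ to $\mu$ form a compact subset of the affine group, by convergence of types. For each $t$, choose $(H_t,h_t)$ in this set to minimise the Prokhorov distance from the law of $H_tS_t+h_t$ to $\mu$. Every sequence of times has a subsequence along which $S_t$ converges to a member of $\K$. So this distance tends to $0$.
\end{proof}

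\section{Extra Argument for Retaining the Norming}

We prove Theorem \ref{main}(c). Assume $L\neq\{0\}$, and let $\K_1$ be the admissible family of Section \ref{split}. Take $\mu,\mu'\in\K_1$. It suffices to show that $\Lambda'=\Lambda$. For then $\mu'$ is a translate of $\mu$, and the translation is zero because each has $G_1$ as its only trimming. So $\K$ is a single point.

By Lemma \ref{type}, $\Lambda'=H\Lambda$ for some $H$. Combining (K2) with the same lemma, we find $B_s$ such that
\begin{equation}\label{self}
sB_s\Lambda=\Lambda,\qquad s>0 .
\end{equation}
Then $V_\mu(B_s)=V_\mu(I)/s$, so $\|B_s\|\to0$ as $s\to\infty$.

\emph{Commuting matrices.} By Lemmas \ref{scale} and \ref{type}, we may take $H$ and all the $B_s$ in one commutative group. For a test function $F$, \eqref{comp} and \eqref{self} give, as $s\to\infty$,
\[
\Lambda'(F)=s\Lambda(F\circ HB_s)=s\Lambda'(F\circ B_s)=s\Lambda(F\circ B_s)+o(1)=\Lambda(F)+o(1).
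\]
Hence $\Lambda'=\Lambda$.

\emph{Standardising matrices.} Let $\mathcal O$ be the compact group of orthogonal maps $O$ of $L$ such that $OG_1+b_O=G_1$ for some $b_O\in L$. Let $\mathcal H$ be the group of invertible maps of $L$ which preserve $\Lambda$.

All members of $\K$ are operator-stable, so by continuity they all have scatter matrix $I$. Suppose a linear map of $L$ carries the L\'evy measure of one member to that of another. Extended by the identity on $L_0$, it carries the first law to a translate of the second. It is therefore orthogonal. Orthogonal maps commute with trimming, so the map belongs to $\mathcal O$. In particular $H\in\mathcal O$ and $\mathcal H\subset\mathcal O$. It remains to prove that $\mathcal H=\mathcal O$.

The enlarged family $\{O\lambda+b_O:\lambda\in\K_1,\ O\in\mathcal O\}$ is again admissible, so \eqref{comp} applies to it. For $O\in\mathcal O$ put $O_s=B_sOB_s^{-1}$. By \eqref{self}, $O_s\Lambda=sB_sO\Lambda$. Hence, as $s\to\infty$,
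\[
V_\mu(O_s)=sV_{O\mu}(B_s)\asymp1,\qquad (O_s\Lambda)(F)\to\Lambda(F)
\]
for every test function $F$. So $O_s$ is bounded, and its limit points lie in $\mathcal H$; they are invertible because $|\det O_s|=1$.

The linear span of $\mathcal O$ is finite-dimensional. So along some sequence $s\to\infty$ the conjugations $O\mapsto O_s$ converge to a continuous homomorphism $\varphi:\mathcal O\to\mathcal H\subset\mathcal O$. It preserves characteristic polynomials. An orthogonal map whose eigenvalues all equal $1$ is the identity, so $\varphi$ is injective. Its image is a closed subgroup of the compact Lie group $\mathcal O$, with the same dimension and the same number of components. Thus $\varphi$ is onto, and $\mathcal H=\mathcal O$. This completes the proof of Theorem \ref{main}.\qed

\section{Trimming before Norming: Proof of Theorem \ref{counter}}

At small times, the longest jumps may be selected by a coordinate whose jumps disappear in the limit, because they are swamped by a Brownian motion. That coordinate can then impose an arbitrary order on the jumps of the other. We construct an order for which the trimmed law cannot detect a certain perturbation of a stable law. The first ingredient is a curve whose complex moments all vanish.

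\begin{lemma}\label{curve}
There are $\delta\in(0,1)$ and a Lipschitz function $\omega:[0,1]\to\mathbb C$, with $\omega=3/4$ on $[0,\delta]$ and $\omega(1)=0$, such that
\begin{equation}\label{mom}
\int_0^1\omega(u)^nu^{r-1}\,\rmd u=0\qquad\text{for all }n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Define a path $\zeta$ in the closed unit disc in four stages.
\begin{enumerate}[(i)]
\item It rests at $1/2$ for one unit of time.
\item It moves along the real axis to $1$, spending time $(1-x)\,\rmd x$ in $\rmd x$.
\item It goes once round the unit circle, spending time $m(\phi)\,\rmd\phi$ at angle $\phi$.
\item It moves along the real axis from $1$ to $0$, spending time $(1-x)\,\rmd x$ in $\rmd x$.
\end{enumerate}
The $n$th moment $\sigma_n$ of the occupation measure of stages (i), (ii) and (iv) satisfies $0\le\sigma_n\le2^{-n}+2/((n+1)(n+2))$. So we may take
\[
m(\phi)=M-\frac1\pi\sum_{n\ge1}\sigma_n\cos n\phi ,
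\]
with $M$ so large that $m\ge1$. Stage (iii) then has $n$th moment $-\sigma_n$. Thus every polynomial in $\zeta$ without constant term has time integral zero.

The path $2\zeta-\zeta^2$ is Lipschitz: its speed is $2$ in stages (ii) and (iv), and at most $4$ in stage (iii). Rescale time linearly to $[0,1]$, and put $\omega(u)=2\zeta(u^r)-\zeta(u^r)^2$.
\end{proof}

Choose a bounded Borel version of $\omega'$ which vanishes outside $[\delta,1]$. Let $\chi\ne0$ be a smooth real function with compact support in $(1,4)$.

The function $(1-|\theta|)_+^2$ is the characteristic function of the density
\[
f(y)=\frac{2(y-\sin y)}{\pi y^3}\asymp\frac1{1+y^2}.
\]
For $u>0$ put $f_u^\circ(y)=u^2f(u^2y)$, with characteristic function $q_u^\circ(\theta)=(1-|\theta|/u^2)_+^2$. Define
\[
q_u(\theta)=q_u^\circ(\theta)+\veps\sum_{k\in\mathbb Z}\omega'(2^{-k}u)\,\chi(4^{-k}\theta),\qquad\theta\ge0,
\]
and $q_u(-\theta)=\overline{q_u(\theta)}$. Only the boundedly many $k$ with $u\le2^k\le u/\delta$ contribute. The $k$th term, so extended, is the Fourier transform of a real function with integral zero, bounded in modulus by $C4^k/(1+16^ky^2)\le Cf_u^\circ(y)$. Fix $\veps>0$ small. Then every $q_u$ is the characteristic function of a density $f_u$ with $f_u^\circ/2\le f_u\le3f_u^\circ/2$.

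Take a Poisson process of points $(s,u,y)$ with intensity $\rmd s\,\rmd u\,f_u(y)\,\rmd y$, and an independent standard Brownian motion $W$. Set
\[
X_t=(W_t+U_t,\,Y_t),\qquad U_t=\sum_{s\le t}u^{-3/2},\qquad Y_t=\sum_{s\le t}y .
\]
Here $U$ is a stable subordinator of index $2/3$. The L\'evy measure of $Y$ is comparable to $|y|^{-3/2}\rmd y$, so its sum converges absolutely. Let $T_t$ be $Y_t$ minus the $r$ terms with the smallest values of $u$.

\begin{lemma}\label{hide}
The law of $T_t/t^2$ is nondegenerate and does not depend on $t$. The exponent $\psi$ defined by $Ee^{\rmi\theta Y_t}=e^{-t\psi(\theta)}$ is real and even, and
\begin{equation}\label{psi}
\psi(\theta)=\tfrac83\,\theta^{1/2}+\tfrac34\,\veps\,2^k\chi(4^{-k}\theta),\qquad 4^k\le\theta\le4^{k+1},\ k\in\mathbb Z .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi_\theta(u)=u+\int_u^\infty(1-q_v(\theta))\,\rmd v$, and define $\Phi^\circ_\theta$ in the same way from $q^\circ$. Then $\psi(\theta)=\Phi_\theta(0)$. Conditioning on the $r$th smallest $u$, as in \eqref{rep}, gives
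\begin{equation}\label{cf}
Ee^{\rmi\theta T_t}=\frac{t^r}{(r-1)!}\int_0^\infty u^{r-1}e^{-t\Phi_\theta(u)}\,\rmd u .
\end{equation}
Let $4^k\le\theta\le4^{k+1}$. For $u\ge2^k$ we have $\Phi_\theta(u)=\Phi_\theta^\circ(u)$. For $u\le2^k$ we have $q_u^\circ(\theta)=0$, and so
\[
\Phi^\circ_\theta(u)=\tfrac83\,\theta^{1/2},\qquad
\Phi_\theta(u)=\tfrac83\,\theta^{1/2}+\veps\,2^k\chi(4^{-k}\theta)\,\omega(2^{-k}u).
\]
Taking $u=0$ gives \eqref{psi}. Expanding the exponential and using \eqref{mom}, we see that \eqref{cf} is unchanged when $\Phi$ is replaced by $\Phi^\circ$. Since $t\Phi^\circ_{\theta/t^2}(u/t)=\Phi_\theta^\circ(u)$, the law of $T_t/t^2$ does not depend on $t$. It is a mixture of nondegenerate laws, so it is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The gap between the $r$th and $(r+1)$st largest jumps of $U$ up to time $t$ has the law of $t^{3/2}$ times a fixed positive random variable. The largest $|y|$ up to time $t$ is $O_P(t^2)$. So, with probability tending to $1$ as $t\downarrow0$, the $r$ longest jumps of $X$ are those with the smallest values of $u$. Also $U_t=o_P(t^{1/2})$. By Lemma \ref{hide}, ${\rm diag}(t^{-1/2},t^{-2})\,{}^{(r)}\widetilde X_t$ converges in distribution to $(W_1,T_1)$. This vector has independent nondegenerate coordinates, so it is full.

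By \eqref{psi}, $\psi(4\theta)=2\psi(\theta)$. Hence, along $t=2^{-k}$, the vector ${\rm diag}(t^{-1/2},t^{-2})X_t$ converges to the full vector $(W_1,Y_1)$. Suppose that $A_tX_t-a_t$ had a full limit as $t\downarrow0$. That limit would be operator-stable, and by convergence of types so would be the law of $(W_1,Y_1)$. Its L\'evy measure $\Lambda$ is nonzero and carried by the second axis. So each $B_s$ with $sB_s\Lambda=\Lambda$ would act on that axis as a scalar, and $Y_1$ would be stable. Then $\psi$ would be a multiple of a power of $|\theta|$. But by \eqref{psi}, $\psi(\theta)$ equals $\frac83|\theta|^{1/2}$ near $\theta=1$ and not everywhere. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bill} P. Billingsley. Convergence of types in $k$-space. \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 175--179.

\bibitem{BFM} B. Buchmann, Y. Fan and R. A. Maller. Distributional representations and dominance of a L\'evy process over its maximal jump processes. arXiv:1409.4050.

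\bibitem{BIM} B. Buchmann, Y. F. Ipsen and R. A. Maller. Functional laws for trimmed L\'evy processes. arXiv:1609.07206.

\bibitem{Fan14} Y. Fan. Tightness and convergence of trimmed L\'evy processes to normality at small times. arXiv:1410.5036.

\bibitem{Fan15} Y. Fan. Convergence of trimmed L\'evy processes to trimmed stable random variables at $0$. arXiv:1503.05290.

\bibitem{HHV} M. G. Hahn, W. N. Hudson and J. A. Veeh. Operator stable laws: series representations and domains of normal attraction. \emph{J. Theoret. Probab.} 2 (1989), 3--35.

\bibitem{HT} D. G. Horvitz and D. J. Thompson. A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.} 47 (1952), 663--685.

\bibitem{Hudson} W. N. Hudson. Operator-stable distributions and stable marginals. \emph{J. Multivariate Anal.} 10 (1980), 26--37.

\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

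\bibitem{Kesten} H. Kesten. Convergence in distribution of lightly trimmed and untrimmed sums are equivalent. \emph{Math. Proc. Cambridge Philos. Soc.} 113 (1993), 615--638.

\bibitem{LWZ} R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9 (1981), 624--632.

\bibitem{Maller82} R. A. Maller. Asymptotic normality of lightly trimmed means -- a converse. \emph{Math. Proc. Cambridge Philos. Soc.} 92 (1982), 535--545.

\bibitem{Maller88} R. A. Maller. Asymptotic normality of trimmed means in higher dimensions. \emph{Ann. Probab.} 16 (1988), 1608--1622.

\bibitem{MM18} R. A. Maller and D. M. Mason. Matrix normalised stochastic compactness for a L\'evy process at zero. \emph{Electron. J. Probab.} 23 (2018).

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler. \emph{Limit Distributions for Sums of Independent Random Vectors}. Wiley, 2001.

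\bibitem{Mori} T. Mori. On the limit distributions of lightly trimmed sums. \emph{Math. Proc. Cambridge Philos. Soc.} 96 (1984), 507--516.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Sharpe} M. Sharpe. Operator-stable probability distributions on vector groups. \emph{Trans. Amer. Math. Soc.} 136 (1969), 51--65.

\end{thebibliography}

\end{document}
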